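# Computing the Persistence-Distortion Distance without Tracking Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence-distortion distance compares two metric graphs through the persistence diagrams seen from all of their points. Dey, Shi and Wang showed that it can be computed in $O(m^{12}\log n)$ time for graphs with $n$ nodes and $m$ edges. Their proof follows the diagram points, and the matchings between them, as the basepoints move. We give a short proof that follows neither. It lists the affine formulas that the bottleneck distance can take and then applies one lemma about functions of a single variable. The resulting algorithm takes $O(m^{11}\log m)$ time with textbook subroutines, and $O(m^{7.5}\log^2 m)$ time with two classical faster ones. We also prove Gromov–Hausdorff stability directly, with the optimal constant $3$ in place of $6$.

## 1 Introduction

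Road maps and filament structures are naturally modeled as metric graphs. A comparison of two such models should not depend on where the nodes happen to be placed. The *persistence-distortion distance* $d_{PD}$ of Dey, Shi and Wang [8] meets this requirement by using every point of a graph as a basepoint, including the points inside edges. It is therefore a max–min over a continuum of bottleneck distances. The main theorem of [8] says that it can nevertheless be computed exactly, in $O(m^{12}\log n)$ time.

**Related work.** The proof in [8] has three stages. First, it bounds the number and complexity of the trajectories of persistence points, by classifying the events at which critical points exchange partners, appear or cancel. Second, it subdivides the product of two edges into cells with a fixed bottleneck pair, and refines these cells. Third, it takes a lower envelope. The same paper proves $d_{PD}\le 6d_{GH}$ through the functional distortion distance of [3]. Later work studies the discriminative power of $d_{PD}$ [13, 16]. We know of no other proof of the algorithmic theorem.

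The closest method to ours is that of Bjerkevik and Kerber [4] for the matching distance, which builds on [14] and was adapted to persistent homology transforms by Kerber and Wang [15]. We take two ideas from these papers: listing the quadratically many differences that can realize a bottleneck distance, and searching a set of candidate values with a decision procedure. Those distances are plain maxima, whereas $d_{PD}$ has an inner minimum. We remove it by substituting finitely many test values, as in linear quantifier elimination [11]. Our decision procedure is also in the spirit of the free-space method of Alt and Godau [2].

**New work.** A diagram coordinate may change formula many times as the basepoint crosses an edge, but all coordinates draw on one list of $O(m)$ affine formulas. We never determine which formula applies where. Continuity, together with evaluation at finitely many points, is enough. The results are as follows.

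(1) Sections 4 and 5 prove the main theorem of [8] with the bound $O(m^{11}\log m)$. No general position assumption is made. Beyond textbook algorithms, the only result quoted is the stability of persistence diagrams.

(2) Replacing two subroutines gives $O(m^{7.5}\log^2 m)$. This also improves the $O(n^8\log n)$ bound stated in [8] for trees.

(3) Section 3, which is independent of the algorithm, shows that $d_{PD}\le 3d_{GH}$ and that the constant cannot be lowered.

## 2 Notation and the Distance Measure

**Metric graphs.** Let $G_1,G_2$ be finite connected graphs with positive edge lengths. Each is viewed as the space of all points on its edges, with the shortest path metric $d$. (A one-point graph is treated as an edge of length zero.) Together they have $n$ nodes and $m$ edges, so $n\le m+2$. Arithmetic operations and comparisons of real numbers take unit time.

**Background on persistent homology.** Let $f$ be a continuous piecewise linear function on a connected graph. Its diagram $\mathrm{Dg}_0f$ records the components of $\{f\ge a\}$ as $a$ decreases [9]. A component that appears at level $b$ and merges into an older one at level $b'<b$ contributes the point $(b,b')$. The surviving component contributes $(\max f,-\infty)$.

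In a partial matching of two diagrams, a matched pair costs its $L_\infty$-distance, and an unmatched point $(b,b')$ costs $(b-b')/2$. The two infinite points are matched to each other, at a cost equal to the absolute difference of their births. The *bottleneck distance* $d_B$ is the minimum over partial matchings of the largest cost.

We use the stability theorem in two forms.

- **(S1)** [6] For functions $f,g$ on the same graph, $d_B(\mathrm{Dg}_0f,\mathrm{Dg}_0g)\le\|f-g\|_\infty$.
- **(S2)** [5] Let $f,g$ be functions on two graphs. Suppose that for all $a$ there are linear maps $H_0\{f\ge a\}\to H_0\{g\ge a-\rho\}$ and $H_0\{g\ge a\}\to H_0\{f\ge a-\rho\}$. If they commute with the maps induced by inclusion, and their composites in either order are induced by inclusion, then $d_B(\mathrm{Dg}_0f,\mathrm{Dg}_0g)\le\rho$.

The algorithm needs only (S1).

**Persistence-distortion distance.** For $s\in G_1$ and $t\in G_2$, write $P_s=\mathrm{Dg}_0\,d(s,\cdot)$ and $Q_t=\mathrm{Dg}_0\,d(t,\cdot)$. Set
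$$F(s,t)=d_B(P_s,Q_t),\qquad h(s)=\min_{t\in G_2}F(s,t).$$
Since $\|d(s,\cdot)-d(s',\cdot)\|_\infty\le d(s,s')$, and likewise in $G_2$, (S1) shows that $F$ is $1$-Lipschitz in each variable. Hence $h$ is well defined and continuous.

**Definition 1** ([8]). $\displaystyle d_{PD}(G_1,G_2)=\max\Big\{\max_{s}\min_{t}F(s,t),\ \max_{t}\min_{s}F(s,t)\Big\}$.

**Remark.** One may instead omit the surviving component, or record it as $(\max f,0)$. Neither change increases $d_B$, so (S1) and (S2) remain true. All proofs below apply to these conventions as well.

## 3 Stability of the Persistence-Distortion Distance

**Gromov–Hausdorff distance.** A *correspondence* is a set $M\subseteq G_1\times G_2$ that projects onto both factors. We call $x$ and $y$ *partners* if $(x,y)\in M$. The *distortion* of $M$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in M$. The distance $d_{GH}(G_1,G_2)$ is half the infimum of all distortions.

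**Theorem 2 (Stability).** $d_{PD}(G_1,G_2)\le 3\,d_{GH}(G_1,G_2)$. *No smaller constant works, even for trees.*

The route from correspondences to interleavings is known; see [1] for trees. Here we let the correspondence act directly on components, so no continuous maps have to be built.

*Proof.* Let $M$ have distortion $\varepsilon$. Take $(s,t)\in M$, and put $f=d(s,\cdot)$ and $g=d(t,\cdot)$. Then $|f(x)-g(y)|\le\varepsilon$ for all partners $x,y$. Fix $\eta>0$ and let $\rho=\varepsilon+(\varepsilon+\eta)/2$.

Suppose $x,x'$ lie in one component of $\{f\ge a\}$ and have partners $y,y'$. Within that component choose $x=x_0,\dots,x_k=x'$, with $k\ge1$ and $d(x_i,x_{i+1})\le\eta$. Choose partners $y=y_0,\dots,y_k=y'$. Then $g(y_i)\ge a-\varepsilon$ and $d(y_i,y_{i+1})\le\varepsilon+\eta$. Each point of a shortest path from $y_i$ to $y_{i+1}$ is within $(\varepsilon+\eta)/2$ of an end, so $g\ge a-\rho$ along the path. Thus $y,y'$ lie in one component of $\{g\ge a-\rho\}$.

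Passing to a partner therefore gives a well-defined map from the components of $\{f\ge a\}$ to those of $\{g\ge a-\rho\}$. By symmetry there is such a map with $f$ and $g$ exchanged. These maps commute with inclusions. Their composites are induced by inclusion, because we may return from $y$ to the same $x$. By (S2), $F(s,t)\le\rho$. Every point has a partner, so letting $\eta\to0$ gives $d_{PD}\le3\varepsilon/2$. Taking the infimum over $M$ proves the inequality.

For sharpness, let $G_1$, $G_2$ and $Z$ be three-legged stars with leg lengths $(10,6,6)$, $(7,7,7)$ and $(8,6,6)$. Map $G_1$ onto $Z$ by collapsing the outer two units of its long leg. Map $G_2$ onto $Z$ by gluing together the innermost unit segments of two legs. Each map decreases every distance by an amount in $[0,2]$. Pairing points with equal images gives a correspondence of distortion at most $2$, so $d_{GH}\le1$.

If $s$ is the tip of the long leg of $G_1$, then $(16,10)\in P_s$. For any $t\in G_2$ and $a>7$, the set $\{d(t,\cdot)\ge a\}$ misses the center and meets each leg in at most one interval. So all deaths in $Q_t$ are at most $7$. The point $(16,10)$ therefore costs at least $3$, whether or not it is matched. Hence $d_{PD}\ge3$. ∎

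## 4 Fixed Basepoints

We begin with the evaluation of $F$ at a single pair of points. Fix $s$, let $f=d(s,\cdot)$, and make $s$ a node by splitting its edge. On an edge $uw$ of length $\lambda$ in the split graph, the value of $f$ at position $x$, measured from $u$, is $\min\{f(u)+x,\ f(w)+\lambda-x\}$. Since $|f(u)-f(w)|\le\lambda$, the two terms agree at a point of the edge, possibly an endpoint. Call this point the *peak* of the edge (compare [8, Section 5.1]). Its value is
$$\tfrac12\big(f(u)+f(w)+\lambda\big).\tag{1}$$

**Lemma 3.** *The diagram $P_s$ has $O(m)$ points, and each finite coordinate is the value of $f$ at a node or a peak of the split graph. The same holds for $Q_t$. One value $F(s,t)$ can be computed in time $T=O(m^3\log m)$.*

*Proof.* Add the peaks as nodes. Now $f$ is linear on every edge, so $\{f\ge a\}$ deformation retracts to the subgraph spanned by the nodes of value at least $a$. Hence $P_s$ is obtained by inserting these $O(m)$ nodes in decreasing order of value and maintaining the components. This proves the first assertion. With Dijkstra's algorithm and union–find, the computation takes $O(m\log m)$ time.

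For the bottleneck distance we use the usual reduction [8, 9]. Handle the infinite pair separately. Let $P,Q$ be the multisets of finite points, and let bars denote orthogonal projection onto the diagonal. A partial matching extends to a bijection $P\sqcup\bar Q\to Q\sqcup\bar P$: pair $\bar q$ with $\bar p$ whenever $p$ is matched to $q$, and pair each unmatched point with its projection. As $\|\bar p-\bar q\|_\infty\le\|p-q\|_\infty$, the largest cost is unchanged. Conversely, the $P$–$Q$ pairs of a bijection form a partial matching of no greater cost.

The best bijection is found by binary search among the $O(m^2)$ pairwise distances. Each step tests for a perfect matching by augmenting paths in $O(m^3)$ time. ∎

## 5 Computation of the Continuous Distance

By symmetry, it suffices to compute $\max_\sigma h$ for each edge $\sigma$ of $G_1$. Fix $\sigma$ and identify it with $[0,L_\sigma]$ by arc length. Similarly identify each edge $\tau$ of $G_2$ with $[0,L_\tau]$.

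### 5.1 Lists of formulas

**Definition 4.** A finite list of affine functions *covers* a function $\varphi$ if, at each point of its domain, $\varphi$ agrees with at least one member of the list.

The list may contain repeated members, and members that are never used.

**Lemma 5.** *For each edge $\tau$ of $G_2$, the function $F$ on $\sigma\times\tau$ is covered by a list $\mathcal A_\tau$ of $O(m^2)$ affine functions of $(s,t)$, computable in $O(m^2)$ time. Their coefficients of $s$ and $t$ lie in $\{0,\pm\frac12,\pm1\}$.*

*Proof.* Let $v_0,v_1$ be the ends of $\sigma$. For every node $v$ of $G_1$,
$$d(s,v)=\min\{s+d(v_0,v),\ L_\sigma-s+d(v_1,v)\}.$$
This gives two formulas for the value at each node, and the basepoint has the formula $0$. Substituting these in (1) gives at most four formulas for each peak. For the two parts of $\sigma$, we use $\lambda=s$ and $\lambda=L_\sigma-s$, and one end has value $0$.

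We obtain $O(m)$ affine functions $\alpha_i(s)$ with slopes in $\{0,\pm1\}$, and two runs of Dijkstra's algorithm determine them. By Lemma 3, every finite coordinate of $P_s$ equals some $\alpha_i(s)$. Define $\beta_j(t)$ in the same way for $Q_t$.

The bottleneck distance is zero, or the cost of one matched pair, or the cost of one unmatched point. So $F$ is covered by the functions
$$\pm\big(\alpha_i(s)-\beta_j(t)\big),\qquad \tfrac12\big(\alpha_i(s)-\alpha_{i'}(s)\big),\qquad \tfrac12\big(\beta_j(t)-\beta_{j'}(t)\big).\qquad∎$$

From now on we use only that $F$ is continuous, is covered by these lists, and can be evaluated in time $T$.

**Lemma 6.** *Let $\varphi$ be continuous on a compact interval $I$ and covered by a given list of $N$ affine functions.*

*(a) The maximum of $\varphi$ is attained at an end of $I$, or at a point where $\varphi$ agrees with two members of different slopes. The same holds for the minimum.*

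*(b) For any $r$, every boundary point $x$ of $\{\varphi\le r\}$ relative to $I$ satisfies $\ell(x)=r$ for some nonconstant member $\ell$.*

*(c) The set $\{\varphi\le r\}$ is a union of $O(N)$ closed intervals, possibly single points. They can be found with $O(N)$ evaluations of $\varphi$ and $O(N\log N)$ further time.*

*Proof.* Cut $I$ wherever two members of different slopes agree. On each resulting open interval, the sets $\{\varphi=\ell\}$ for distinct functions $\ell$ are disjoint and relatively closed, and they cover the interval. By connectedness, one of them is the whole interval. So $\varphi$ is piecewise linear, with pieces from the list.

(a) If the leftmost maximizer is interior to $I$, the piece on its left has positive slope and the piece on its right does not. For the minimum, consider $-\varphi$.

(b) We have $\varphi(x)=r$, and $\varphi>r$ at points arbitrarily close to $x$. So some piece at $x$ is nonconstant.

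(c) Sort the ends of $I$ together with the at most $N$ points of $I$ at which a nonconstant member equals $r$. By (b), each open gap between consecutive points lies wholly inside or wholly outside the closed set $\{\varphi\le r\}$. Evaluate $\varphi$ at the sorted points and at the midpoints of the gaps. ∎

### 5.2 Computing $d_{PD}(G_1,G_2)$

Part (a) of Lemma 6 supplies candidates for $\max_\sigma h$. Parts (b) and (c) let us test them.

**Proposition 7 (Candidates).** *In $O(m^{10})$ time one can list $O(m^{10})$ numbers, one of which is $\max_\sigma h$.*

*Proof.* Fix $s\in\sigma$, and let $\tau$ be an edge on which $F(s,\cdot)$ attains its minimum $h(s)$. Apply Lemma 6(a) in the variable $t$. Either $h(s)$ equals $\ell(s,0)$ or $\ell(s,L_\tau)$ for some $\ell\in\mathcal A_\tau$, or $h(s)=\ell(s,t)=\ell'(s,t)$ for some $t$ and some $\ell,\ell'\in\mathcal A_\tau$ with $t$-coefficients $b\ne b'$. Hence $h$ is covered on $\sigma$ by the functions
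$$\ell(s,0),\qquad \ell(s,L_\tau),\qquad \frac{b'\ell-b\ell'}{b'-b},\tag{2}$$
taken over all $\tau$ and all such $\ell,\ell'$. In the last expression $t$ cancels, so (2) is a list $\mathcal B$ of $O(m\cdot m^4)=O(m^5)$ affine functions of $s$.

Now apply Lemma 6(a) to $h$ and $\mathcal B$. The maximum of $h$ is the value of a member at $0$ or $L_\sigma$, or it is the height
$$\frac{a'c-ac'}{a'-a}\tag{3}$$
at which two members $as+c$ and $a's+c'$ with $a\neq a'$ cross. List all these numbers. ∎

**Proposition 8 (Decision).** *Given $r$, one can decide whether $\max_\sigma h\le r$ in $O(m^5(T+\log m))$ time.*

*Proof.* For each $\tau$, take the line $t=0$ and the lines $\ell(s,t)=r$, where $\ell\in\mathcal A_\tau$ has nonzero $t$-coefficient. Call their nonempty intersections with $\sigma\times\tau$ *test segments*. There are $O(m^3)$ test segments in all. Each is the graph of an affine function $t=\theta(s)$ over a compact subinterval of $\sigma$.

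We claim that $h(s)\le r$ if and only if $F(s,t)\le r$ at some point $(s,t)$ of a test segment. The "if" part is immediate. Conversely, suppose $h(s)\le r$. Choose an edge $\tau$ on which $F(s,\cdot)\le r$ somewhere, and let $t\in[0,L_\tau]$ be least with $F(s,t)\le r$. Either $t=0$, or $t$ is a boundary point and Lemma 6(b) applies. In both cases $(s,t)$ lies on a test segment.

Along a test segment, $s\mapsto F(s,\theta(s))$ is continuous and is covered by the $O(m^2)$ functions $\ell(s,\theta(s))$ with $\ell\in\mathcal A_\tau$. By Lemma 6(c), the set where it is at most $r$ consists of $O(m^2)$ closed intervals, which we find in $O(m^2(T+\log m))$ time.

By the claim, the $O(m^5)$ intervals from all test segments have union $\{s\in\sigma:h(s)\le r\}$. Sort them by left endpoint and check whether their union is $\sigma$. ∎

We can now prove the main result.

**Theorem 9.** *The persistence-distortion distance between two metric graphs with $n$ nodes and $m$ edges in total can be computed exactly in $O(m^{11}\log m)$ time, and in particular in $O(m^{12}\log n)$ time.*

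*Proof.* The number $\max_\sigma h$ is the least candidate from Proposition 7 that passes the test of Proposition 8. Sort the candidates and find it by binary search. Since $T=O(m^3\log m)$, this takes
$$O\big(m^{10}\log m+m^5(T+\log m)\log m\big)=O(m^{10}\log m)$$
time. Do this for every edge $\sigma$ of $G_1$, repeat with the two graphs exchanged, and return the largest result. ∎

### 5.3 Faster subroutines

The same algorithm runs faster with the following two deterministic routines.

- Given two collections of $k$ points in the plane, a bijection minimizing the largest $L_\infty$-distance can be found in $O(k^{1.5}\log k)$ time [10].
- Given two lists $X,Y$ of at most $N$ numbers, the element of any prescribed rank in the multiset $X+Y$ of pairwise sums can be found in $O(N\log N)$ time [12].

**Corollary 10.** *The distance $d_{PD}(G_1,G_2)$ can be computed in $O(m^{7.5}\log^2m)$ time.*

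*Proof.* The first routine gives $T=O(m^{1.5}\log m)$ in Lemma 3. Each decision then takes $O(m^{6.5}\log m)$ time.

It remains to avoid listing all the candidates. Build $\mathcal B$ in $O(m^5)$ time. By Lemma 5 and (2), its slopes lie in a finite set that does not depend on the input. For each of the $O(1)$ pairs of slopes $a\ne a'$, the numbers (3) form a multiset $X+Y$, where
$$X=\Big\{\frac{a'c}{a'-a}: as+c\in\mathcal B\Big\},\qquad Y=\Big\{\frac{-ac'}{a'-a}: a's+c'\in\mathcal B\Big\}.$$
Binary search on the rank finds its least passing element, if there is one, with $O(\log m)$ selections and decisions. The $O(m^5)$ endpoint values are sorted and searched directly. The least of these results is $\max_\sigma h$. The cost is $O(m^{6.5}\log^2m)$ for each of the $m$ edges. ∎

**Remark.** As in [8], one may also include the one-dimensional extended persistence diagrams in the definition of $d_{PD}$. These have $O(m)$ points, whose coordinates are values at nodes and peaks. They satisfy (S1) and can be computed by matrix reduction in $O(m^3)$ time [7]. So the proof of Theorem 9 covers this variant too.

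## 6 Conclusions and Open Questions

Three properties of $F$ suffice to compute the persistence-distortion distance: it is continuous, it can be evaluated at a point, and on each product of edges it is covered by $O(m^2)$ affine functions.

The running time is still high. In Corollary 10 it is dominated by $O(m^6\log m)$ bottleneck computations, each started from scratch. Updating a matching along each test segment, in the manner of [4, 15], may make them cheaper. We leave open whether substantially fewer evaluations suffice, and what the optimal stability constant is when extended diagrams are included.
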